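# Dynamic Isomorphism of Graphs with an Excluded Minor is in DynFO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a proper minor-closed class of graphs, and let two graphs from this class change by insertions and deletions of edges. We prove that first-order update formulas can maintain whether they are isomorphic, together with an isomorphism. Thus, on every such class, isomorphism is in DynFO and can be updated in constant parallel time. This was known for trees and for planar graphs, and had been posed as an open question for bounded treewidth. Our program answers correctly whenever one of the current graphs is in the class, whatever the earlier graphs were.

## 1 Introduction

Graph isomorphism can be decided in quasipolynomial time [3], and in polynomial time on many restricted classes. Trees, planar graphs, graphs of bounded genus and graphs of bounded treewidth even admit logarithmic-space algorithms [16, 6, 9, 10]. Their common generalization is given by the classes that exclude a fixed minor. For these, Ponomarenko found a polynomial-time algorithm [23], Grohe bounded the Weisfeiler–Leman dimension [14], and Lokshtanov, Pilipczuk, Pilipczuk and Saurabh proved fixed-parameter tractability [18].

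Much less is known about which classes allow isomorphism to be *updated* in constant parallel time when an edge changes. Etessami showed this for trees [12], and Mehta, with precomputation, for planar graphs that stay 3-connected [19]. Recently Datta, Khan, Tschirbs, Vortmeier and Zeume handled all planar graphs [5]. They ask about bounded treewidth, and name the maintenance of isomorphism-invariant tree decompositions as a major obstacle.

We settle the question for all proper minor-closed classes.

**Theorem (Main theorem).** *On every proper minor-closed class of graphs, isomorphism can be maintained under edge insertions and deletions by uniform $\mathsf{AC}^0$-circuits with polynomially many auxiliary bits.*

This covers bounded treewidth, bounded genus, apex graphs and linklessly embeddable graphs. We prove it in the framework of Patnaik and Immerman [22], where auxiliary relations are updated by first-order formulas. The precise statement needs no promise on the sequence of changes.

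**Theorem (Main theorem, rephrased).** *For every $h$ there is a DynFO program that maintains, for two graphs $G_1,G_2$ under arbitrary edge changes, a relation that is either empty or an isomorphism from $G_1$ to $G_2$. It is an isomorphism whenever $G_1\simeq G_2$ and $G_1$ has no $K_h$-minor.*

The planar algorithm of [5] maintains a canonical decomposition and lists all isomorphisms between its 3-connected parts. With an excluded minor, a highly connected part can have exponentially many automorphisms because of its vortices, so such lists are unavailable. Our program stores no decomposition and no embedding. The structure theorem of Robertson and Seymour [24] enters only through the correctness proof and the choice of constants.

Several ingredients come from earlier work. Storing isomorphisms of all pieces with a small boundary, and counting or ranking isomorphic siblings, goes back to [12, 5]. Cutting along shortest paths is due to Lipton and Tarjan [17], and was extended to excluded minors by Abraham and Gavoille [1]. The union of all shortest paths serves as an invariant substitute for a single path in work of Grohe and Kiefer [14, 15]. We also use a variant of the restoration lemma of Afek et al. [2].

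**Outline.** Section 2 fixes notation and Section 3 explains the proof idea. Section 4 introduces the decompositions used in the analysis, and Section 5 describes how an edge change affects them. Section 6 presents the auxiliary data. Sections 7 and 8 assemble large isomorphisms from stored ones, and Section 9 completes the proof.

## 2 Preliminaries and Notations

**Graphs.** Graphs are finite, simple and undirected. For $X\subseteq V$, let $N(X)$ be the set of neighbours outside $X$, and let $G\langle X\rangle$ be the graph on $V$ formed by the edges with an end in $X$. We fix $h\ge5$ and say *minor-free* for $K_h$-minor-free. *Bounded* means bounded in terms of $h$ and of any size bound fixed in the statement at hand.

The *interval* $I(a,b)$ in $G-A$ is the set of vertices on shortest $a$–$b$ paths of $G-A$. The *level* $\ell(v)$ of a vertex in it is its distance from $a$.

**Graph minors.** We use the structure theorem in the following form.

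**Theorem 1** ([24]; [8, Theorem 4]). *There is $\alpha=\alpha(h)$ such that every minor-free graph has a tree decomposition $(V_t)$ with the following properties.*

1. *After a set $A_t$ of at most $\alpha$ vertices is deleted, the torso at $t$ is the union of at most $\alpha$ disjoint vortices and a graph $H_t$ drawn on a closed surface of Euler genus at most $\alpha$.*
2. *Each vortex meets $H_t$ in vertices $\omega_1,\dots,\omega_r$. They lie in this order on the boundary of a disc that otherwise avoids $H_t$, and these discs have disjoint interiors. The vortex has a path decomposition $X_1,\dots,X_r$ with $\omega_i\in X_i$ and $|X_i|\le\alpha$.*
3. *For each neighbour $t'$ of $t$, the set $(V_t\cap V_{t'})\setminus A_t$ is empty, or is contained in some $X_i$ or in a vertex, an edge or a facial triangle of $H_t$.*

**Surfaces.** We use two standard facts [20, 7]. In a surface other than the sphere, a contractible cycle bounds a unique disc, and if all cycles of a connected graph are contractible, then the graph together with these discs is contractible. In a plane acyclic digraph with one source and one sink, both on the outer face, that face is bounded by two directed source–sink paths.

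**Dynamic complexity.** A dynamic program starts with edgeless graphs on a fixed domain and with first-order definable auxiliary relations. After each edge change it redefines these relations by $\mathsf{FO}(\le,+,\times)$ formulas with the changed edge as parameter. As in [5], DynFO is the class of queries maintainable in this way. The formulas correspond to uniform $\mathsf{AC}^0$ [4].

**Fact 2** ([21, 13]). *Distances in undirected graphs can be maintained in DynFO.*

For a fixed $k$ we run one copy of this program for each graph $G-S$ with $|S|\le k$. The components, intervals and levels of these graphs are then first-order definable.

## 3 Proof Overview

Let $G$ be the disjoint union of the two input graphs. We store isomorphisms between polynomially many *pieces* of $G$, each described by a bounded number of vertices. Cutting a changed edge out of a piece leaves an unchanged subgraph with a slightly longer description. We must obtain its isomorphisms from those of pieces with short descriptions.

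**(1) Boundaries made of intervals.** Small separators do not suffice, as grids show. We also allow boundaries that consist of boundedly many intervals. An interval is determined by its ends, and after an edge change it can be split into a constant number of unaffected intervals. We show that a piece with a long description can be cut along intervals into parts whose descriptions have a fixed length (Sections 4 and 5).

**(2) Gluing.** An interval in the surface has two sides, and the vertices on one side have distinct levels. Level-preserving isomorphisms therefore agree along that side and can be glued there (Section 7). The exception is formed by subgraphs attached to a triangle, through which an interval may pass in an arbitrary way. We call them *pockets*. They have small separators, which lets a formula find and repair them.

**(3) Guessing and verifying.** The update formula tries all ways of cutting and gluing with a bounded number of parameters. It then tests whether the result is an isomorphism. The test makes the program sound on all graphs, and the structure theorem shows that some attempt succeeds on minor-free graphs. Since only the existence of a suitable decomposition is needed, it does not have to be invariant or stable under changes.

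## 4 Decompositions of Minor-Free Graphs

Nothing in this section is computed by the program. Throughout, $M$ is a minor-free graph on the vertex set $V$ of $G$. One may think of $M$ as a part of $G$ at some later time.

### 4.1 Charts

**Definition 3 (Chart).** A *chart* of $M$ consists of the following data.

- A set $A$ of at most $\alpha$ vertices.
- A multigraph $T$ drawn on a closed surface $\Sigma$ of Euler genus at most $\alpha$. Its vertices, the *nodes*, belong to $V\setminus A$. Unless $T$ is empty, it divides $\Sigma$ into discs. At most $\alpha$ of these are *vortex discs*, bounded by disjoint *vortex cycles*. The others, the *triangles*, have at most three boundary edges. Some edges of $T$ are called *real*.
- For each vortex cycle $\omega_1\cdots\omega_r$, *bags* $X_i\subseteq V\setminus A$ with $\omega_i\in X_i$ and $|X_i|\le\alpha$. Each vertex occurs in consecutive bags of at most one vortex. These bags contain no nodes other than $\omega_1,\dots,\omega_r$.

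Nodes and bag vertices form the *core*. Every edge of $M$ within the core must be a real edge or lie in a bag.

The components of $M-A$ minus the core are the *cells*, and the neighbours of a cell in the core are its *terminals*. A cell with terminals is either *attached to a bag* that contains them, or is a *surface cell*. A surface cell has a *place*: a node, a real edge, or a triangle with three real edges, whose nodes are exactly its terminals.

**Lemma 4.** *For a suitable $\alpha=\alpha(h)\ge3$ the following holds. Let $Q$ be a non-empty set of vertices in one component of $M$. There is a chart, with $A$ and the core inside that component, such that every cell contains at most $|Q|/2$ vertices of $Q$ and every node is joined in $M-A$ to $Q$ or to a bag.*

*Proof.* Apply Theorem 1 to the component. Choose $t$ such that every component of $M-V_t$ contains at most half of $Q$. Move all vortices with $r\le3$ into $A_t$, enlarging $\alpha$. Then no facial triangle contains a vortex, and we may take these faces to be discs.

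Remove from the core every component of $M-A$ that meets neither $Q$ nor a bag; it becomes a cell without terminals. Call the remaining edges of $H_t$ real. Finally add the vortex cycles and further edges until all other faces are triangles. ∎

### 4.2 Skeletons and regions

Fix a chart. Intervals of $M$ are always taken in $M-A$.

Let $a,b$ be nodes whose interval is non-empty and contains no bag vertex. A shortest $a$–$b$ path moves from one node to the next along an edge or through a surface cell, so it follows a path of real edges. The union of these paths is the *trace* of $(a,b)$. Directed by increasing level, it is acyclic with source $a$ and sink $b$, and each of its directed paths is followed by a shortest path of $M-A$.

A *fence* $w$ is such a pair, possibly with $a=b$, together with a *body*: a contractible subset of $\Sigma$ that consists of the trace and of discs bounded by its cycles. We write $I(w)=I(a,b)$.

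**Definition 5 (Skeleton).** A *skeleton* consists of pairwise disjoint *blobs* and a set of edges of $T$ outside the blobs, the *links*. A blob is a single node (a *corner*), the body of a fence, or a subpath of a vortex cycle (an *arc*). We require:

- **(S1)** Every link joins a corner to a corner or to an end of a fence or arc. Every fence and every arc has exactly two links, one at each end.
- **(S2)** Every vortex cycle consists of corners, arcs and links, and $\omega_1,\omega_r$ are corners.
- **(S3)** Every node is joined in $M-A$ to a corner or to a vortex cycle.

The *faces* of a skeleton are the components of its complement in $\Sigma$. The *size* of a face is the number of link sides facing it plus the number of incident corners without links. The two links of a fence divide the boundary of its body into two *sides*. Each side is a directed $a$–$b$ path.

The *pins* are the vertices of $A$, the corners, and the vertices of $X_i$ for each corner $\omega_i$. A cell is *sealed* if all its terminals are pins. Intervals of fences contain no pins. Distinct fences have disjoint intervals, because an interval that meets a surface cell contains two of its at most three terminals.

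A *region* $U$ is a set of faces other than vortex discs. Its size is the sum of their sizes. A fence is *interior* to $U$ if both its sides face $U$. It is a *boundary fence* if exactly one does, which is then its *inner side*. The *pins of $U$* are $A$ and the pins given by corners incident with $U$. Let $W(U)$ consist of these pins and the intervals of the boundary fences.

The *area* of $U$ is the union of its faces, the arcs incident with them, and the bodies and links of its interior fences. The *territory* of $U$ consists of the following vertices, except for pins and vertices of sealed cells:

- the nodes in the area, and the surface cells placed in the area;
- for each $\omega_i$ on an arc in the area, the bag $X_i$ and the cells attached to it.

Let $pq$ be an edge on the inner side of a boundary fence $w$, with $\ell(p)<\ell(q)$. Suppose the triangle next to it in $U$ has a third node $c\notin I(w)$. The union of the cells that are placed at this triangle and meet $I(w)$, if non-empty, is the *pocket* at $pq$, with *exit* $c$. Its vertices in $I(w)$ have levels strictly between $\ell(p)$ and $\ell(q)$; we call these the *levels of the pocket*. For a vertex set $C$, let $\overline C$ be the union of $C$ and all pockets with exit in $C$.

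A *contact* of $w$ is a node on its inner side or a vertex of $I(w)$ in one of its pockets. Since the inner side is a directed path,

$$\text{two contacts of } w \text{ with the same level are equal or lie in the same pocket.}\tag{1}$$

**Lemma 6.** *Let $C$ be a union of components of $M-W(U)$, each containing a core vertex of the territory. Then $\overline C$ lies in the territory. Every neighbour of $\overline C$ is a pin of $U$ or a node on an inner side. In particular, every neighbour of $C$ is a pin of $U$ or a contact.*

*Proof.* We follow paths from a core vertex $v\in C$ of the territory to the next core vertex.

Suppose $v$ lies in a bag. It is not a pin, so all its bags belong to one arc of the area. A pin in one of these bags also lies in the bag of one of the two corners next to the arc, so it is a pin of $U$.

Suppose $v$ is a node. All real edges and triangles at $v$ lie in the area. Their nodes lie in the area, or are corners incident with $U$, or lie on an inner side.

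So every cell with terminal $v$ lies in the territory. Every core vertex reached from $v$ by an edge or through such a cell lies in the territory, is a pin of $U$, or lies on an inner side.

Finally, let a cell with terminal $v$ meet the interval of a boundary fence. Its other two terminals are then joined by an edge of the trace, which borders a triangle in the area and hence lies on the inner side. So the cell belongs to a pocket with exit $v$. ∎

**Comparing $M$ with $G$.** Fix a permutation $\pi$ of $V$. A vertex $v$ is *intact* in $G$ if $N_G(v)=N_M(v)$ and $N_G(\pi v)=\pi N_M(v)$. A pair $(a,b)$ is *faithful* in $G$ if $M-A$ and $G-A$ have the same shortest $a$–$b$ paths, and $\pi$ maps these onto the shortest $\pi a$–$\pi b$ paths of $G-\pi A$. Any two vertices on one of these paths again form a faithful pair. A region is *intact* in $G$ if its territory is intact and every fence with a side in it is faithful.

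### 4.3 Refining a region

To *split* a boundary fence at some nodes of its inner side, make these nodes corners and turn the incident edges of that side into links. The remaining maximal subpaths of the side become fences. Their bodies lie in the old body, and the faces of $U$ do not change as point sets. Arcs are split in the same way.

A region $U'$ of another skeleton *refines* $U$ if:

- its boundary fences arise by splitting those of $U$;
- its pins include those of $U$, and its territory is contained in that of $U$;
- every core vertex in the territory of $U$ is a pin of $U'$ or lies in the territory of $U'$.

**Proposition 7.** *There is an absolute constant $n_1$ with the following property. Every region of size at most $s$ that is intact in $G$ has a refinement of bounded size that is intact in $G$ and whose faces have size at most $n_1$.*

We need two ways of cutting a face $F$ of an intact region $U$. Call a pair of nodes *free* in $F$ if it is faithful and has a trace that lies in $F$. Call $F$ *tame* if all cycles in the traces of its free pairs are contractible in $F$.

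For a vertex $x$, let $\delta(x)$ be its distance in $M-A$ to the nearest node in a blob. By (S3) this is finite for nodes. For a node $x\in F$ and a real edge $yx$, draw an arrow $y\to x$ if an edge of $M$ or a path through a surface cell joins $y$ to $x$ with length $\delta(x)-\delta(y)$. This gives an acyclic digraph in which every node of $F$ is reachable from a node in a blob. Take a *depth-first* search forest, started from the nodes in blobs as roots. We call it the *forest of $F$*.

Given a set $E_0$ of non-forest edges in $F$, let $H$ be the union of $E_0$ and the forest paths from its ends to their roots. Delete from $H$ the ends of $E_0$, the roots and the branching nodes. The remaining paths are the *segments* of $H$.

**Lemma 8.** *Let $F$ be tame. Suppose that, after any one segment is deleted, every component of $H$ contains a root or a cycle that is non-contractible in $F$. Then $U$ has an intact refinement in which $F$ is cut as by $H$. All other faces of $U$ keep their topological type and their link sides, and the size grows by $O(|E_0|)$. Several faces can be treated at once.*

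*Proof.* The deleted nodes become corners, the segments become fences, and the other edges of $H$ become links.

Consider a segment from $a$ to its descendant $b$. Their distance is $\delta(b)-\delta(a)<\delta(b)$. A vertex at distance less than $\delta(b)$ from $b$ is a node in $F$ or lies in a surface cell placed in $F$, so it is intact. Hence $(a,b)$ is free, and its trace consists of directed $a$–$b$ paths of the digraph above.

Finishing times of a depth-first search decrease along the arrows of an acyclic digraph. So every node of the trace finishes between $b$ and $a$, and therefore lies in the subtree of $a$. By its level, it does not lie in the subtree of the corner that follows $b$. These differences of subtrees are disjoint for distinct segments and contain no corner. Thus the traces are disjoint from each other and from the rest of $H$.

As $F$ is tame, each trace has a body in $F$. No component of the rest of $H$ lies in one of its discs, because each component contains a root or a non-contractible cycle. So the bodies are disjoint and avoid all corners and links.

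It remains to make the roots of $H$ corners. On arcs and boundary fences we do this by splitting. For an interior fence $(a,b)$ that contains roots, take a depth-first search tree of its trace from $a$. Replace the fence by the subtree spanning $a$, $b$ and these roots. These nodes and the branching nodes become corners, and the segments become fences. They are faithful, and their traces are disjoint by the argument above. Their bodies enclose nothing, since $a$ and every leaf have a link leaving the old body.

This last step replaces a contractible set by a contractible subset that contains all attachments of links, so no face changes its topological type. To treat several faces at once, perform it once for all their roots. ∎

**Lemma 9.** *Let $F$ have $b$ boundary components and Euler genus $g$. There is an intact refinement that cuts $F$ into discs and annuli, with all old link sides of $F$ in the discs. The other faces of $U$ keep their types and link sides, and the size grows by $O(b+g)$.*

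*Proof.* A *ring* consists of two new corners in $F$, joined twice so as to form a non-contractible cycle of $F$. Each connection is a single link or a faithful fence with its two links.

We first show that if the trace of a free pair has a non-contractible cycle, then it contains a ring, apart from the discs of its bodies. Such a trace has two non-homotopic directed paths $P_1,P_2$ with common ends $u,v$. Choose them with $\ell(v)-\ell(u)$ minimal. Let $N_i$ be the trace from the second node of $P_i$ to its last but one; it is empty if $P_i$ is an edge. By minimality all cycles of $N_i$ are contractible.

Suppose $N_1$ and $N_2$ share a node $y$. Then each $P_i$ is homotopic to a directed path through $y$. By minimality the two $u$–$y$ parts are homotopic, and so are the two $y$–$v$ parts, a contradiction. Hence $N_1$ and $N_2$ are disjoint. A disc of $N_i$ cannot enclose the rest of $P_1\cup P_2$, as this cycle is non-contractible. So $u,v,N_1,N_2$ give a ring.

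Now add a maximal family of disjoint rings to the skeleton. No ring lies in a disc of $F$, so by maximality all resulting parts of $F$ are tame. Call a part *plain* if it is an annulus with rings at both ends.

If there is any ring, then no part is a disc. The Euler characteristics of the parts are therefore non-positive, and they add up to $2-g-b$. A part of characteristic $0$ that is not plain is a Möbius band or an annulus at a boundary component of $F$. Hence there are $O(b+g)$ non-plain parts, with $O(b+g)$ boundary components in total. Remove every two-sided ring that has plain parts on both sides. This merges annuli into annuli. At most $g$ rings are one-sided, so $O(b+g)$ rings remain.

Each non-plain part $F'$ is cut by the tree–cotree construction [11]. Its triangles, adjacent across non-forest edges, form a connected graph of cycle rank $1-\chi(F')$. Let $E_0$ correspond to the edges outside a spanning tree of this graph. Then $F'\setminus H$ is a disc. In particular no cycle of $H$ inside $F'$ separates $F'$, so none is contractible. Lemma 8 applies to all these parts at once. ∎

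*Proof (of Proposition 7).* Applying Lemma 9 to each face, we may assume that all faces are discs or annuli. Let $c_0$ bound the growth in size caused by Lemma 9 on an annulus and by Lemma 8 with $|E_0|=1$. Put $n_0=2c_0+3$ and $n_1=4n_0$, and consider

$$\Phi=\sum_{\text{discs }F}\max(0,\operatorname{size}F-n_0)+2\sum_{\text{annuli }F}\max(0,\operatorname{size}F-n_0).$$

Let $F$ be a face of size $m>n_1$. If $F$ is an annulus, apply Lemma 9. This changes $\Phi$ by at most $m+2c_0-2(m-n_0)<0$.

If $F$ is a disc, it is tame. Its triangles, adjacent across non-forest edges, form a tree of degree at most three. Each triangle carries at most three link sides of $F$, so some edge of this tree has at least $n_0$ link sides on either side. Let $E_0$ consist of the corresponding edge. Its two root paths do not meet inside $F$, since otherwise one side would carry no link side. So Lemma 8 applies and cuts $F$ into two discs. This changes $\Phi$ by at most $2c_0-n_0<0$.

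The initial value of $\Phi$ is bounded, and each step adds at most $c_0$ to the size. ∎

## 5 Effects of Changes on Regions

From now on, $G^+$ is obtained from $G$ by inserting or deleting an edge $e$. The *defects* are the ends of $e$ and their preimages under $\pi$. A vertex that is intact in $G^+$ and is not a defect is intact in $G$.

**Proposition 10.** *Let $U_0$ be a region of bounded size that is intact in $G^+$, and let $Q$ be a bounded set containing the defects. Then $U_0$ has a refinement $U$ of bounded size that is intact in $G$ and has faces of size at most $n_1$. Moreover, $Q$ avoids the territory of $U$ and the intervals of its boundary fences.*

We need a form of the restoration lemma [2] that controls all shortest paths.

**Lemma 11.** *Let two graphs differ in one edge $uv$, and let $L$ be a shortest path in one of them. There is a vertex $z$ on $L$ such that, for every subpath from $x$ to $y$ that avoids $z$, both graphs have the same shortest $x$–$y$ paths.*

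*Proof.* Identify the vertices of $L$ with their positions. Call $[x,y]$ *affected* if the larger graph has an $x$–$y$ path through $uv$ of length at most $y-x$. An unaffected pair has the same shortest paths in both graphs. By the Helly property it suffices to show that any two affected ranges intersect.

Suppose $[x,y]$ and $[x',y']$ are affected and $y<x'$. Let the two paths have lengths $i,j$ and $i',j'$ before and after $uv$. Then

$$i+j+i'+j'\le(y-x)+(y'-x')-2.$$

These four subpaths exist in both graphs. If the two paths traverse $uv$ in the same direction, then $i+i'\ge x'-x$ and $j+j'\ge y'-y$. Otherwise $i+j'\ge y'-x$. Both cases contradict the inequality. ∎

The *anchor* of a node is the node itself. The anchors of a vertex in a surface cell are the terminals of that cell. For any other vertex in a bag $X_i$, or in a cell attached to $X_i$, we take one such $\omega_i$ as anchor. The remaining vertices have no anchors. Once its anchors are corners, a vertex is a pin or lies in a sealed cell, so it lies in no territory.

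*Proof (of Proposition 10).* Delete the interior fences of $U_0$ and their links.

For each boundary fence, take a shortest path $L$ that follows its inner side. Apply Lemma 11 to $L$ in $G^+-A$ and to $\pi L$ in $G^+-\pi A$. Consider the levels of the two resulting vertices and of all vertices of $Q$ in the interval. For each such level, split the fence at the node of its inner side with that level, or at both ends of the edge that spans the level. The new fences avoid $Q$ and are faithful in $G$.

Next, make the anchors of all vertices of $Q$ in the territory corners. An anchor that is not yet a corner lies in a face, where it becomes a corner without links, or on an arc or an inner side, where we split. The territory now avoids the defects and is thus intact in $G$. Apply Proposition 7. ∎

## 6 Maintaining Isomorphisms between Pieces

### 6.1 The maintained auxiliary data

A *frame* $f$ consists of a list of vertices, its pins, a subset $A$ of these, and a list of vertex pairs. Let $W(f)$ be the union of the pins and of the intervals of the pairs in $G-A$. A vertex outside $W(f)$ has *label* $i$ if it is adjacent to the $i$-th pin. It has label $(j,t)$ if it is adjacent to a vertex of level $t$ in the $j$-th interval.

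A *match* from $f$ to $f'$ is a label-preserving isomorphism from a union of components of $G-W(f)$ onto a union of components of $G-W(f')$. A first-order formula can test whether a relation is a match. It does not need to know the components, as it only has to check that domain and range are closed under adjacency outside $W(f)$ and $W(f')$.

A region $U$ has a frame $f_U$, formed by its pins and boundary fences. If $U$ is intact, then $W(f_U)=W(U)$ and $W(\pi f_U)=\pi W(U)$. Put $n_2=n_1(n_1+1)$ and $k=\alpha(n_2+1)+h$.

**Definition 12 (Piece).** A *piece* of $G$ is given by a frame $f$, a tuple $\bar m$ of at most $k$ *marks* outside $W(f)$, and a permutation $\pi$ of $V$. Its vertex set $C$ is the union of the components of $G-W(f)$ that contain marks. It must be of one of two kinds.

- *Plain piece.* The frame has at most $k$ pins and no pairs, the graph $M=G\langle C\rangle$ is minor-free, and $C$ is intact. Here $\overline C=C$.
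- *Surface piece.* We have $f=f_U$ for a region $U$ of size at most $n_2$, in some skeleton of some chart of some minor-free graph $M$. The region is intact in $G$, and the marks are core vertices of its territory.

A match $\mu$ from $f$ to $\pi f$ *fits* a set $C$ if $\mu(C)=\pi(C)$, $\operatorname{dom}\mu\subseteq\overline C$ and $\operatorname{ran}\mu\subseteq\pi\overline C$.

Such a match may have *surplus* components outside $C$. A surplus component lies in a pocket and has a label at a level of that pocket. Hence $\pi^{-1}\mu$ maps it into the same pocket.

The program maintains the following relations.

- **dist** holds the distances in $G-S$ for all $|S|\le k$.
- **match** holds a binary relation for each $(f,\bar m,f',\bar m')$ with at most $k$ pins, pairs and marks on either side. This relation is empty or is a match from $f$ to $f'$ that maps $\bar m$ to $\bar m'$. *For every piece, the relation stored for $(f,\bar m,\pi f,\pi\bar m)$ fits $C$.*
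- **rank** holds a number for each tuple $S$ of at most $k$ vertices and each component $B$ of $G-S$. If $G\langle B\rangle$ is minor-free, it is the number of components that precede $B$ and are isomorphic to $B$ over $S$.

Here components are ordered by their least vertices, and *over $S$* means preserving adjacency to each vertex of $S$.

**Proposition 13.** *These relations can be maintained in DynFO under arbitrary edge insertions and deletions.*

The proof occupies the rest of the paper. Assume that the relations are correct for $G$. A first-order formula $\chi(x,y;\bar z)$ over them defines a family of binary relations, one for each parameter tuple $\bar z$. We call a map *definable* if it belongs to such a family, where $\chi$ depends only on $h$ and on the size bounds at hand. In particular, $\chi$ does not depend on $M$, the chart or $\pi$. Bounded lists of vertices, such as frames and their images under $\pi$, can be passed as parameters.

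### 6.2 Tools for siblings and pockets

**Lemma 14.** *Let $S,S'$ be tuples of at most $k$ vertices. Let $\mathcal B$ be a definable set of components $B$ of $G-S$ with $G\langle B\rangle$ minor-free. Suppose it consists of whole isomorphism classes over $S$, except for the components containing one of boundedly many given vertices. Let $\mathcal B'$ be such a set for $S'$. If there is a match from $S$ to $S'$ that maps $\bigcup\mathcal B$ onto $\bigcup\mathcal B'$, then one is definable.*

*Proof.* Plain pieces tell us which of these components are isomorphic. From each rank subtract the bounded number of excluded components that are isomorphic and come earlier. Pair up isomorphic components with equal corrected ranks, and use the first stored match for each pair. ∎

For a pair $w$, vertices $p,q,c$ and a set $O$ of *obstacles*, let $\operatorname{Pock}(w,p,q,c)$ be the union of the components of $G-A-\{p,q,c\}$ that are adjacent to $c$, meet $I(w)$ and avoid $O$. This set is definable if $O$ is. The obstacles will always be the pins under consideration, the ends of $w$, and the intervals of the other fences under consideration.

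**Lemma 15.** *Let $\Pi$ be the pocket at $pq$, with exit $c$, of a boundary fence $w$ of an intact region, and let $\Pi\cap O=\emptyset$. Suppose $c$ lies in a set $Y$, disjoint from $I(w)$, whose neighbours in $G$ are all obstacles or contacts of $w$. Then $\operatorname{Pock}(w,p,q,c)=\Pi$.*

*Proof.* The cells of $\Pi$ are intact and satisfy the definition. Conversely, take a component that satisfies it, and a path from $c$ through that component to $I(w)$. The first vertex $z$ of this path outside $Y$ is a contact.

If $\ell(z)\le\ell(p)$, a path of decreasing levels leads from $z$ to an end of $w$ and avoids $p,q,c$. This is impossible, as the ends are obstacles. Likewise $\ell(z)<\ell(q)$. So $z\in\Pi$, and the component is a cell of $\Pi$. ∎

In our applications the same argument holds on the other side of $\pi$ and yields $\pi\Pi$.

## 7 Assembling the Isomorphism of One Component

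**Proposition 16.** *Let $U$ be a region of bounded size, intact in $G$, whose faces have size at most $n_1$. Let $B$ be a component of $M-W(U)$ that contains a core vertex of the territory. Then some definable match from $f_U$ to $\pi f_U$ fits $B$.*

We use the following observation twice.

$(\ast)$ Suppose an automorphism of a graph preserves sets $X$ and $Y$, some $X$–$Y$ path exists, and all such paths contain $c$. Then it fixes $c$.

Indeed, $c$ is the only vertex at its distance from $X$ that lies on a shortest $X$–$Y$ path.

*Proof (of Proposition 16).* Call a fence *active* if its interval lies in $B$. The intervals of all other interior fences are disjoint from $B$ and not adjacent to it.

Suppose no fence is active. By (S3), a node in a body is joined to the trace without passing a pin, so $B$ contains no such node. Then $B$ is a surface piece for a single face, and the stored match suffices.

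Otherwise, call the components of $B$ minus the active intervals *bridges*. For $U'\subseteq U$, let $C(U')$ be the union of the intervals of the active fences interior to $U'$ and of the bridges adjacent to them. By Lemma 6, this is the union of the components of $M-W(U')$ that contain the ends of those fences. Also $C(U)=B$.

We show by induction on $|U'|$ that some definable match from $f_{U'}$ to $\pi f_{U'}$ fits $C(U')$ and agrees with $\pi$ on these ends. As $|U|$ is bounded, this yields one formula.

**Base case.** If every two faces of $U'$ share a fence, then $|U'|\le n_1+1$ and $U'$ has size at most $n_2$. With the ends as marks, $C(U')$ is a surface piece.

**Induction step.** Let $F_1,F_2\in U'$ be distinct faces that share no fence. Put $U_i=U'\setminus\{F_i\}$, $C_i=C(U_i)$ and $C=C(U')$. Every fence interior to $U'$ is interior to $U_1$ or $U_2$, so $C=C_1\cup C_2$. Let $\mu_1,\mu_2$ be the matches given by induction. For the analysis, put $\varphi=\pi^{-1}\mu_1$ and $\psi=\pi^{-1}\mu_2$.

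These maps restrict to automorphisms of $M[C_1]$ and $M[C_2]$. They fix the ends of the active fences in these sets, so they preserve their intervals and levels. Any other fence adjacent to $C_i$ is a boundary fence of $U_i$, and adjacency to it is recorded by labels. Hence $\varphi$ and $\psi$ permute the bridges of $C_1$ and $C_2$, respectively, and preserve adjacency to every active interval. They also preserve the labels of $f_{U'}$. In particular, $\psi$ preserves $C_1\cap C_2$.

Let $J$ be the set of active fences that are interior to $U'$ and are boundary fences of $U_1$. They are interior to $U_2$. For $w\in J$, let $Z_w=N(C_1)\cap I(w)$. These are the vertices of $I(w)$ adjacent to an active interval interior to $U_1$, or to a bridge adjacent to one. So $\psi$ preserves $Z_w$. By Lemma 6 and (1),

$$\psi\text{ fixes every node of }Z_w,\text{ and preserves }Z_w\cap\Pi\text{ for every pocket }\Pi\text{ of }w.\tag{2}$$

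Call a set $K\subseteq\operatorname{dom}\mu_2$ *switchable* if

- $\mu_1(K\cap\operatorname{dom}\mu_1)=\mu_2(K)\cap\operatorname{ran}\mu_1$, and
- for all $u\in K$ and $v\in\operatorname{dom}\mu_1\setminus K$, the pair $uv$ is an edge exactly if $\mu_2(u)\mu_1(v)$ is.

This is a first-order property, and unions of switchable sets are switchable.

**Claim 17.** *Every pocket $\Pi$ of a fence $w\in J$ with exit $c\in C_1$ is switchable, and $\psi(\Pi)=\Pi$.*

*Proof.* Let $\Pi$ be the pocket at $pq$. It consists of vertices of $I(w)$ and of vertices in bridges adjacent to $I(w)$, so $\Pi\subseteq C_2$. Each of its cells meets the $\psi$-invariant set $X=Z_w\cap\Pi$. The node $p$ is the only vertex of its level on the shortest paths from the first end of $w$ to $X$. So $\psi$ fixes $p$, and likewise $q$.

We show that $\psi$ preserves adjacency to $c$. If $c\notin C_2$, then $c$ is a node on an inner side of $U_2$, and adjacency to it is a label.

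If $c\in C_2$, consider the active intervals interior to $U_1$. Let $Y$ consist of the vertices of $C_2$ that lie in one of them, or are adjacent to one that is not contained in $C_2$. This set is $\psi$-invariant and disjoint from $\Pi$. Since $c\in C_1$, the graph $M[C_2]-(I(w)\setminus X)$ has an $X$–$Y$ path, and every such path leaves $\Pi$ through $c$. By $(\ast)$, $\psi$ fixes $c$.

In both cases $\psi$ permutes the components of $M[C_2]-\{p,q,c\}$ that meet $X$. Thus $\psi(\Pi)=\Pi$.

Now consider the vertices of $C_1$ with a label at a level of $\Pi$. They form a non-empty $\varphi$-invariant subset of $\Pi\cup\{c\}$. Every path in $M[C_1]$ from them to the end of an active fence contains $c$. By $(\ast)$, $\varphi$ fixes $c$.

The set $\Pi\cap\operatorname{dom}\varphi$ is the union of those components of $M[\operatorname{dom}\varphi]-c$ that contain a vertex with such a label. The same holds for the range. So $\varphi(\Pi\cap\operatorname{dom}\varphi)=\Pi\cap\operatorname{ran}\varphi$, which is the first condition. The second holds because $c$ is the only neighbour of $\Pi$ in the domain or range of $\varphi$. ◁

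Let $K$ be the union of all switchable sets of the form $\operatorname{Pock}(w,p,q,c)$ with $w\in J$. The obstacles are formed from the pins of $U$ and all fences with a side in $U$. The components of these sets meet $I(w)$ and avoid $W(U')$, so $K\subseteq C$. By Lemma 15 with $Y=C_1$, the set $K$ contains all pockets from Claim 17. Define

$$\mu(v)=\begin{cases}\mu_2(v)&\text{if }v\in K,\\ \mu_1(v)&\text{if }v\in\operatorname{dom}\mu_1\setminus K,\\ \mu_2(v)&\text{for all other }v\in\operatorname{dom}\mu_2\text{, unless this value is already used above.}\end{cases}$$

The map $\mu$ is definable, and it is injective because $K$ is switchable.

It is defined on all of $C$. To see this, let $v\in C_2\setminus(C_1\cup K)$. Within $C$, the surplus of $\varphi$ and its image lie in the pockets from Claim 17. Both $v$ and $\psi(v)$ lie outside $C_1$ and outside these pockets. So the third line applies to $v$, and its value is unused. Surplus components stay in their pockets, so $\pi^{-1}\mu$ is a permutation of $C$.

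This permutation maps edges to edges. We only need to consider an edge $uv$ where $u$ is mapped by $\mu_2$ and $v$ by $\mu_1$. If $u\in K$, use switchability. Otherwise $v\in C_1$, and $u$ is a node of $Z_w$ for some $w\in J$. Then $\psi(u)=u$ by (2), and $\varphi(v)$ is adjacent to $u$ by (1), because $\varphi$ preserves labels. As $C$ is finite, $\pi^{-1}\mu$ is an automorphism of $M[C]$.

It preserves labels and fixes the required ends, because $\varphi$ and $\psi$ do. Outside $C$, the map $\mu$ is defined on whole surplus components in pockets of $U'$, and agrees on each of them with $\mu_1$ or $\mu_2$. So $\mu$ is a match that fits $C$. ∎

## 8 Assembling the Isomorphisms of Many Components

Deleting pins can leave unboundedly many components. We now combine their matches.

Let $f$ be a frame of bounded size with pin set $P$, let $W=W(f)$, and let $Z\subseteq P$. Let $\mathcal B$ be the set of components of $M-W$ adjacent to $Z$, and put $Y=Z\cup\bigcup\mathcal B$. We assume:

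- **(C1)** All components in $\mathcal B$ are intact. For $z\in Z$ we have $N_G(z)\setminus P=N_M(z)\setminus P$, and $\pi$ maps this set onto $N_G(\pi z)\setminus\pi P$.
- **(C2)** Either $f$ has no pairs, or its pairs are the boundary fences of an intact region. In the second case $Z\cap A=\emptyset$, the intervals and pockets avoid $P$, and every neighbour of $Y$ in an interval is a contact.
- **(C3)** A fixed definable family contains, for each $B\in\mathcal B$ that is not inside a pocket, a match from $f$ to $\pi f$ that fits $B$.

**Proposition 18.** *Under these assumptions some definable match from $f$ to $\pi f$ maps $\bigcup\mathcal B$ onto $\pi\bigcup\mathcal B$, and has domain in $\overline Y$ and range in $\pi\overline Y$.*

*Proof.* Matches preserve adjacency to pins. So by (C1), a match sends a component into $\pi\mathcal B$ exactly if that component belongs to $\mathcal B$. A *type* is a class of $\mathcal B$ under label-preserving isomorphism. We match each type bijectively with its image under $\pi$.

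**Pocket maps.** Let $w$ be a fence, let $c\in Z$, and let $p,q\in I(w)$ with $\ell(p)<\ell(q)$. Let $p',q'$ have the same levels in $I(\pi w)$. A *pocket map* is a match from $\operatorname{Pock}(w,p,q,c)\setminus W$ onto $\operatorname{Pock}(\pi w,p',q',\pi c)\setminus\pi W$. Its *window* is the set of labels of $w$ at levels strictly between $\ell(p)$ and $\ell(q)$. Since the ends of $w$ are obstacles, $\operatorname{Pock}(w,p,q,c)$ meets $I(w)$ only at these levels. Hence every component in the domain has a label in the window.

Let $\Pi$ be an actual pocket with exit $c\in Z$. Lemma 15 shows that $\Pi$ and $\pi\Pi$ have the above form. The set $\Pi$ consists of the components of $G-A-\{p,q,c\}$ that are adjacent to $c$ and are traversed by a shortest $p$–$q$ path, except for those containing a pin or the end of a fence. So Lemma 14 gives a definable isomorphism from $\Pi$ to $\pi\Pi$. It preserves shortest $p$–$q$ paths, so it restricts to a pocket map.

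Let $\mathcal F$ be the family of all matches from $f$ to $\pi f$ that come from (C3), from the stored relations, or as pocket maps from the formula of Lemma 14 with arbitrary parameters. From now on, pocket maps are those in $\mathcal F$.

**Locating the components.** For $x\in N(Z)\setminus W$, let $D_x$ be the intersection of all domains in $\mathcal F$ that contain $x$. It is a union of components and contains the component $B$ of $x$. If $B$ is not inside a pocket, then $D_x\subseteq\overline B$. If $B$ is inside a pocket, then the exit belongs to $Z$, and $D_x$ lies in that pocket.

So $D=\bigcup_xD_x$ is definable and satisfies $\bigcup\mathcal B\subseteq D\subseteq\overline Y$. Using ranges, we define $D'$ with $\pi\bigcup\mathcal B\subseteq D'\subseteq\pi\overline Y$.

**Components covered by pocket maps.** Call a pocket map *complete* if its domain contains every vertex of $D$ with a label in its window, and its range contains every such vertex of $D'$. This is a first-order condition. By (1) and (C2), the pocket map of an actual pocket with exit in $Z$ is complete.

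If a complete pocket map is defined on some $B\in\mathcal B$, then it maps the whole type of $B$ bijectively onto its image under $\pi$. We map each vertex of $D$ by the first complete pocket map that is defined on it, if there is one. This treats a union of types, which includes all components inside pockets.

**The remaining components.** For a remaining $B\in\mathcal B$ and $x\in B\cap N(Z)$, we have $D_x\cap N(Z)=B\cap N(Z)$. So we can represent $B$ by its least vertex in $N(Z)$, and similarly on the other side. Form the definable bipartite graph that joins $B$ to $B'$ if a member of $\mathcal F$ maps $B$ onto $B'$. Its edges respect types, and by (C3) it contains the perfect matching $B\mapsto\pi B$.

For a type with fewer than $h$ members, the components of this graph have bounded size. A formula selects the lexicographically first perfect matching in each.

Now take a type with at least $h$ members. A component containing the exit of a pocket is the only member of $\mathcal B$ with a label at a level of that pocket. So the members of our type contain no exits, and $D_x=B$ for each of them. Their neighbours are pins and nodes on inner sides, which are determined by labels. They therefore have a common neighbourhood $S$, and $|S|<h$ because $K_{h,h}$ has a $K_h$-minor.

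The stored matches of plain pieces join every member of the type to every member of its image. So this case is recognized by degree at least $h$. The sets $S$ and $\pi S$ are definable, and the labels give the bijection between them.

To apply Lemma 14, let $B^*$ be a component of $G-S$ that is isomorphic over $S$ to a member $B$ and contains no pin and no end of a fence. If a shortest path of a fence passed through $B^*$, we could reroute it through $B$, which avoids $W$. So $B^*$ avoids $W$. It is adjacent to $Z$ and hence belongs to the type. Thus Lemma 14 matches the type with its image.

**Removing collisions.** For each remaining $B$, take the first member of $\mathcal F$ that maps it to its chosen partner, and restrict it to $D_x$. Where several chosen maps are defined on a vertex, use the first, with complete pocket maps taking priority. Finally discard every vertex whose image lies outside $D'$ or is shared with another vertex. These decisions are constant on components, and they discard no member of $\mathcal B$. The result is the required match. ∎

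## 9 Maintaining Isomorphism of Minor-Free Graphs

We first show that stored matches yield isomorphisms for any bounded number of pins.

**Lemma 19.** *Fix $s$. Let $B$ be a connected set in $G$ with $|N(B)|\le s$, such that $M=G\langle B\rangle$ is minor-free and $B$ is intact. Then some definable match from $N(B)$ to $\pi N(B)$ has domain $B$ and range $\pi B$.*

*Proof.* For $s\le k$, the set $B$ is a plain piece. For $s>k$ we use induction.

Let $Q$ consist of $N(B)$ and one vertex of $B$, and take a chart from Lemma 4. If it has no nodes, put $P=A\cup Q$. Otherwise, make the anchors of $Q$ and all $\omega_1,\omega_r$ corners, and divide the vortex cycles into arcs accordingly. This is a skeleton, since Lemma 4 gives (S3). Its faces other than vortex discs form a region of bounded size. The region has no fences and its territory lies in $B$, so it is intact. Refine it to $U$ by Proposition 7, and let $P$ consist of $Q$ and the pins of $U$.

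We apply Proposition 18 to the frame with pins $P$ and no pairs, and to $Z=P\cap B$. The components in $\mathcal B$ are those of $B\setminus P$. A component with a core vertex has a definable match by Proposition 16. Any other component lies in a cell, so it has at most $2\alpha+(s+1)/2<s$ neighbours, and induction applies. We extend the resulting match by $\pi$ on the bounded set $Z$. ∎

*Proof (of Proposition 13).* In the edgeless graph, store the map $\bar m\mapsto\bar m'$ whenever it is a match. Ranks are definable from the order and arithmetic. Now let $G$ change to $G^+$. Distances are updated by Fact 2.

Consider a piece of $G^+$ with frame $f_0$, marks $\bar m$ and vertex set $C$. Let $Q$ consist of the marks and the defects. We show that a match that fits $C$ and agrees with $\pi$ on $\bar m$ is definable from the old relations and the new distances.

**Plain pieces.** Here $M=G^+\langle C\rangle$. Let $P$ consist of $Q$ and the pins of $f_0$, and put $Z=P\cap C$. As $P$ contains the defects, (C1) holds in $G$. Lemma 19 gives (C3). Take the match from Proposition 18 and extend it by $\pi$ on $Z$.

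**Surface pieces.** Let $f_0=f_{U_0}$ and $W_0=W(U_0)$, and let $\overline C$ refer to $U_0$. Take $U$ from Proposition 10. Let $f$ be $f_U$ with $Q$ as additional pins, let $P$ be its pin set, and put $Z=P\cap\overline C$. Define $W$, $\mathcal B$ and $Y$ as in Section 8.

By Lemma 6, all neighbours of $\overline C$ are pins of $U_0$ or nodes on its inner sides. They lie in $W$, so $Y\subseteq\overline C$. Since the marks belong to $Z$, we also have $C\subseteq Y$. Each pocket of $U_0$ in $\overline C$ is either a pocket of $U$, with the same interval vertices, or is disjoint from the boundary intervals of $U$. This gives (C2). Condition (C1) holds because $\overline C$ is intact in $G^+$ and $P$ contains the defects.

For (C3), a component with a core vertex is covered by Proposition 16; the additional pins are not adjacent to it or to its pockets. A component without core vertices lies in a cell. If that cell is not part of a pocket of $U$, the neighbours of the component are pins or terminals. There are boundedly many of them, so Lemma 19 applies.

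Take the match from Proposition 18, extend it by $\pi$ on $Z$, and write the result as $\pi\gamma$. Then $\gamma$ is an isomorphism between two unions of components of $M[\overline C]$ minus the boundary intervals of $U$. It fixes the marks. By (1), it preserves adjacency to every pin of $U_0$ and to every node on an inner side of $U_0$.

A vertex in the domain of $\gamma$ lies in a boundary interval of $U_0$ exactly if it lies on a path of the following kind: the path joins two nodes $p,q$ of that inner side, has length $\ell(q)-\ell(p)$, and has its interior in the domain. The position of the vertex on this path gives its level. The same description holds for the range.

So $\gamma$ preserves membership in these intervals and their levels, and hence all labels of $f_0$. The restriction of $\pi\gamma$ to the vertices outside $W_0$ is therefore a match from $f_0$ to $\pi f_0$ in $G^+$, and it fits $C$.

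**Selecting a match.** All maps constructed above belong to one definable family. Given $(f_0,\bar m,f_0',\bar m')$, the update formula considers those members that are matches from $f_0$ to $f_0'$ in $G^+$ and map $\bar m$ to $\bar m'$. If there is none, it stores the empty relation. Otherwise it takes the first one, and keeps the pairs $(v,v')$ such that $v$ lies in all their domains and $v'$ in all their ranges.

These intersections are unions of components and contain the marks. So the stored relation is a match that maps $\bar m$ to $\bar m'$. For every piece with these parameters, one of the members fits $C$, and hence so does the stored match.

**Updating ranks.** Fix $S$. Call a component of $G-S$ or of $G^+-S$ *affected* if it contains an end of $e$. Each graph has at most two affected components, and the other components are the same in both. The old and new matches decide which components are isomorphic over $S$ to a given minor-free one.

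The rank of an unaffected component is corrected by counting the earlier affected components isomorphic to it, before and after the change. For an affected component $B$, find the last unaffected isomorphic component before it. Take its new rank plus one, and add the number of isomorphic affected components in between. If there is no such component, count only the isomorphic affected components before $B$. ∎

**Theorem 20 (Main theorem, rephrased).** *For every $h$ there is a DynFO program that maintains, for two graphs $G_1,G_2$ under arbitrary edge changes, a relation that is either empty or an isomorphism from $G_1$ to $G_2$. It is an isomorphism whenever $G_1\simeq G_2$ and $G_1$ has no $K_h$-minor.*

*Proof.* We may assume $h\ge5$. Apply Proposition 13 to the disjoint union $G$, ordered so that the vertices of $G_1$ come first, and use the ranks for $S=\emptyset$.

From the rank of each component of $G_2$, subtract the rank of the first component of $G_2$ isomorphic to it. Pair up isomorphic components of $G_1$ and $G_2$ with equal resulting ranks, and take the union of the first stored matches for these pairs. If $G_1$ is minor-free and $G_1\simeq G_2$, this union is an isomorphism. The program outputs it if it passes the first-order test for being an isomorphism, and outputs the empty relation otherwise. ∎

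Every proper minor-closed class excludes some $K_h$, so the main theorem follows.

## 10 Conclusion

Isomorphism can be maintained by first-order updates on every proper minor-closed class. The program stores only distances, partial isomorphisms and ranks. For planar graphs, this also gives a proof without the linear algebra and the periodic recomputation used in [5].

Three questions are not addressed by our proof. The stored isomorphisms depend on the order of the vertices and of the changes, so they do not provide a canonical form. The arity of the auxiliary relations depends on the constants of the structure theorem, and we do not know whether it can be made independent of $h$. Finally, an extension to excluded topological minors would have to cover all graphs of bounded degree, where the two-sidedness of intervals is no longer available.
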